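# Drinfeld associators beyond the metabelian quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurlin solved the associator equations in the quotient where all commutators commute, and asked for the solution modulo triple commutators. We give this solution. We show that genuine associators have an additional symmetry in that quotient, the transposition of a 3×3 matrix of variables. We then treat all terms of the lower central series of the commutator subalgebra. In each layer we determine the possible variations of an associator up to a fixed polynomial factor, and we find the exact asymptotic number of free parameters.

## 1. Introduction

Let $\mathbb K$ be a field of characteristic zero. For a Lie algebra $\mathfrak a$ put $C^1\mathfrak a=[\mathfrak a,\mathfrak a]$ and $C^{k+1}\mathfrak a=[C^1\mathfrak a,C^k\mathfrak a]$. Let $L$ be the free Lie algebra on $a,b$, and put $c=-a-b$, $\omega=[a,b]$, $C^k=C^kL$. A hat denotes degree completion; we omit it on Lie algebras.

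In the normalization of [Ku], an *associator* is a series $\Phi=e^\varphi$, with $\varphi\in C^1$, such that

$$
\begin{gathered}
\Phi(a,b)\Phi(b,a)=1,\qquad \Phi(c,a)e^c\,\Phi(b,c)e^b\,\Phi(a,b)e^a=1,\\
\Phi(t_{23},t_{34})\Phi(t_{12}+t_{13},t_{24}+t_{34})\Phi(t_{12},t_{23})=\Phi(t_{12},t_{23}+t_{24})\Phi(t_{13}+t_{23},t_{34}).
\end{gathered}\tag{1}
$$

These are the symmetry, hexagon and pentagon equations. The $t_{ij}$ generate the infinitesimal braid Lie algebra $\mathfrak t_4$. Write $\varphi\equiv f(\operatorname{ad}a,\operatorname{ad}b)\omega \bmod C^2$, and put $\beta(\lambda,\mu)=1+\lambda\mu f(\lambda,\mu)$.

### 1.1. Previous results

Drinfeld [Dr] computed $\beta$ for the KZ associator. Kurlin [Ku, Theorem 1.5] found all solutions of (1) modulo $C^2$, and Lee [Lee] gave a shorter derivation of his equation.

The solutions that lift to associators were determined by Deligne–Terasoma and Enriquez [En]; see also [F1]. They are exactly those for which $\beta$ is *admissible*:

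$$\beta(\lambda,\mu)=\frac{\Gamma(\lambda)\Gamma(\mu)}{\Gamma(\lambda+\mu)},\qquad \Gamma\in1+t^2\mathbb K[[t]],\qquad \Gamma(t)\Gamma(-t)=\frac t{\sinh t}.$$

The Deligne–Drinfeld conjecture is now a theorem of Brown [Br] and OpenAI [O]; see [W]. It gives the total number of parameters of an associator in each degree. It does not describe their contribution to a layer $C^k/C^{k+1}$ with $k\ge2$, and we do not use it in the proofs.

Solving (1) modulo $C^3$ is Problem 6.10(b) of [Ku]. I know of no previous solution, and of no description of the layers with $k\geq2$.

### 1.2. Symbols

The Lie algebra $C^1$ is free, and $M=C^1/C^2=\mathbb K[\lambda,\mu]\omega$, where $\lambda=\operatorname{ad}a$ and $\mu=\operatorname{ad}b$. Hence

$$C^k/C^{k+1}=\operatorname{Lie}_k(M)\subset M^{\otimes k}=\mathbb K[x^1,\dots,x^k],\qquad x^i=(x^i_1,x^i_2).$$

We call the polynomial attached to $\psi\in C^k$ its *symbol*. Put

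$$x^i_3=-x^i_1-x^i_2,\qquad z=x^0=-(x^1+\dots+x^k).$$

Symbols are then functions on the space $V_k$ of $(k+1)\times3$ matrices $(x^i_j)$ whose row and column sums vanish. The operators $\operatorname{ad}a,\operatorname{ad}b,\operatorname{ad}c$ multiply symbols by $-z_1,-z_2,-z_3$. A permutation of $a,b,c$ permutes the columns and multiplies by the $k$-th power of its sign.

For $k=2$ write $x=x^1$ and $y=x^2$. The symbols are the polynomials antisymmetric in $x,y$. Introduce coordinates $u_j,v_j$ ($j\in\mathbb Z/3$) on $V_2$, with $\sum u_j=\sum v_j=0$, by

$$x_j=u_{j+1}+v_{j-1},\qquad y_j=u_{j-1}+v_{j+1},\qquad z_j=u_j+v_j .$$

In these coordinates:

- $x\leftrightarrow y$ is $u\leftrightarrow v$;
- a transposition of columns is $u\leftrightarrow v$ combined with that transposition of indices;
- $v_1\leftrightarrow v_2$ transposes the matrix with rows $x,y,z$.

With $\mathsf e_i$ the elementary symmetric functions, put

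$$\sigma=\mathsf e_2(u)+\mathsf e_2(v),\quad d=\mathsf e_2(u)-\mathsf e_2(v),\quad P=\mathsf e_3(u)+\mathsf e_3(v),\quad Q=\mathsf e_3(u)-\mathsf e_3(v).$$

Define two spaces $N_2\subset T$ of polynomials on $V_2$.

- $T$ consists of the $H$ that are antisymmetric in $x,y$, alternating in the columns, and whose restriction to $z_1=0$ is invariant under $v_2\leftrightarrow v_3$.
- $N_2$ consists of the $H$ that are symmetric in $u$, symmetric in $v$, and odd under $u\leftrightarrow v$. It is the free $\mathbb K[\sigma,P,d^2,Q^2]$-module with basis $d,Q$.

### 1.3. New results

Index matrices from $0$, and let $E_{ij}$ be the matrix units. For any $\varphi\in C^1$ and $\Phi=e^\varphi$, put

$$A=\operatorname{diag}(x_1+y_1,y_1,0)+E_{01},\quad B=\operatorname{diag}(x_2+y_2,y_2,0)+E_{12},\quad F=\frac{\Phi(A,B)_{02}}{\beta(x+y)}.\tag{2}$$

Here $\beta(x)$ means $\beta(x_1,x_2)$. By Lemma 4 below, adding to $\varphi$ an element of $C^2$ with symbol $\Psi$ changes $F$ by $-x_2y_1\Psi/\beta(x+y)$. So $\varphi \bmod C^3$ and the pair $(\beta,F)$ determine each other.

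For admissible $\beta$ we shall see that there is a unique expansion

$$\rho:=z_3\Big(1-\frac{\beta(x)\beta(y)}{\beta(x+y)}\Big)=\sum_{i,j=0}^2\rho_{ij}u_3^iv_3^j,\qquad \rho_{ij}\in\mathbb K[[\sigma,d,P,Q]],$$

and that the following expression is a power series:

$$F^\beta=\frac1P\left[\rho_{00}+\rho_{10}u_3+\rho_{20}u_3^2-(P-du_3)\Big(\frac{\rho_{00}}{2P}-\frac{(\rho_{10}+\rho_{01})|_{P=0}}{2d}\Big)\right].$$

**Theorem 1 (Kurlin's problem).** The solutions of (1) modulo $C^3$, with the pentagon taken modulo $C^3\mathfrak t_4$, correspond bijectively to the pairs $(\beta,H)$ with $\beta$ admissible and $H\in\widehat T$. The correspondence is

$$F=F^\beta+x_2y_1z_3H.\tag{3}$$

The Hilbert series of $T$ is

$$\frac{t^2(1+t-t^2+t^3+t^4)}{(1-t)(1-t^2)(1-t^3)(1-t^6)}-\frac{t^3}{(1-t)(1-t^2)(1-t^4)}.\tag{4}$$

For example, $\Gamma=(t/\sinh t)^{1/2}$ and $H=0$ give an explicit rational solution.

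**Theorem 2 (an additional symmetry).** Every associator satisfies (3) with $H\in\widehat N_2$.

For $k\ge3$, let $N_k$ consist of the $H\in\operatorname{Lie}_k(M)$ that are invariant under cyclic shifts of the rows $x^0,\dots,x^k$ and are multiplied by $\operatorname{sgn}^{k+1}$ under permutations of the columns.

**Theorem 3 (all layers).** For each $k\ge2$ there is a graded subspace $G_k\subset N_k$ with the following properties.

(a) Let $e^\varphi$ be an associator. As $e^{\varphi'}$ ranges over the associators with $\varphi'\equiv\varphi \bmod C^k$, the symbols of $\varphi'-\varphi$ are exactly the series $\beta(-z)z_3H$ with $H\in\widehat G_k$.

(b) There is a nonzero homogeneous polynomial $\Delta_k$ such that $\Delta_kN_k\subset G_k$.

(c) The number of free parameters of an associator in degree $n$ of $C^k/C^{k+1}$, namely $\dim (G_k)_{n-2k-1}$, is

$$\frac{n^3}{432}+O(n^2)\quad(k=2),\qquad \frac{n^{2k-1}}{6k(k+1)(2k-1)!}+O_k(n^{2k-2})\quad(k\ge3).$$

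The coefficients of (4) grow like $n^3/72$. So asymptotically one sixth of the parameters in Theorem 1 survive for genuine associators. The formula for $k\ge3$ would give $n^3/216$ at $k=2$; the missing half is due to the transposition symmetry, and Theorem 3 shows that no such loss occurs in any later layer.

We do not determine the lower-order quotient $N_k/G_k$, and we do not claim that $F^\beta$ itself lifts to an associator.

Evaluating arbitrary associators on small matrices follows Furusho [F2]. The symmetries found here are analogues of Thomae's relations for ${}_3F_2(1)$ and of Regge's symmetry of $3j$-symbols.

## 2. Preliminaries

Besides the results on $\beta$ stated in §1.1, we use the following theorems.

**(D)** [Dr, §§5–6]. The elements of the graded Grothendieck–Teichmüller Lie algebra $\mathfrak g=\mathfrak{grt}_1\subset C^1$ satisfy

$$\psi(b,a)=-\psi(a,b),\quad \psi(a,b)+\psi(b,c)+\psi(c,a)=0,\quad [a,\psi(c,a)]+[b,\psi(c,b)]=0.\tag{5}$$

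Let $D_\psi$ be the derivation $a\mapsto[\psi,a]$, $b\mapsto0$. The space $\mathfrak g$ is closed under $\{\psi,\psi'\}=D_\psi\psi'-D_{\psi'}\psi-[\psi,\psi']$, and $D_{\{\psi,\psi'\}}=[D_\psi,D_{\psi'}]$.

For $\psi$ in the completion of $\mathfrak g$, the flow $\dot\Phi=D_\psi\Phi+\Phi\psi$ preserves associators. Any two associators are joined by such a flow in time 1.

For each odd $n\ge3$ there is $\psi_n\in\mathfrak g$ of degree $n$ with symbol $(\lambda^n+\mu^n-(\lambda+\mu)^n)/\lambda\mu$.

**(F)** [F1]. Write an associator as $\Phi=1+\Phi_aa+\Phi_bb$, and regard $1+\Phi_bb$ as a series in $Y_n=-a^{n-1}b$. There is a series $\gamma(Y_1)$ with constant term 1 such that $\Phi_*=\gamma(Y_1)(1+\Phi_bb)$ is group-like for the coproduct $Y_n\mapsto\sum_{i+j=n}Y_i\otimes Y_j$, where $Y_0=1$.

**(P)** [Pr]. A symmetric polynomial $g(w_1,\dots,w_m)$ for which $g(t,-t,w_3,\dots,w_m)$ is independent of $t$ is a polynomial in the odd power sums.

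**Lemma 4.** Let $A,B$ be upper triangular matrices of size $k+1$, and put $x^i=(A_{i-1,i-1}-A_{ii},\,B_{i-1,i-1}-B_{ii})$. If $\psi\in C^k$ has symbol $\Psi$, then

$$\psi(A,B)_{0k}=\Psi(x^1,\dots,x^k)\prod_{i=1}^k(x^i_1B_{i-1,i}-x^i_2A_{i-1,i}).$$

*Proof.* Elements of $C^1$ give strictly upper triangular matrices. The $i$-th factor of the product is $[A,B]_{i-1,i}$, and $\operatorname{ad}A$, $\operatorname{ad}B$ multiply this entry by $x_1^i$, $x_2^i$. The corner of a product of $k$ strictly upper triangular matrices is the product of their successive superdiagonal entries. ∎

Let $\psi\in C^k$ have symbol $\Psi$. Since $D_\psi\omega=[b,[a,\psi]]$, the derivation $D_\psi$ maps $C^j$ into $C^{j+k-1}$. The induced derivation of $\operatorname{Lie}(M)$ commutes with $\operatorname{ad}a$ and $\operatorname{ad}b$, because $[D_\psi a,C^j]\subset C^{j+k}$. It sends $\omega$ to $W_\psi:=z_1z_2\Psi$. On a symbol $U$ it therefore acts by

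$$D_\psi U=\sum_iU(x^1,\dots,x^{i-1},\,x^i+\dots+x^{i+k-1},\,x^{i+k},\dots)\;W_\psi(x^i,\dots,x^{i+k-1}).\tag{6}$$

**Lemma 5.** In the situation of Theorem 3(a), the symbols of $\varphi'-\varphi$ are exactly the series $\beta(-z)\Psi$, where $\Psi$ is the symbol of an element of the completion of $\mathfrak g\cap C^k$.

*Proof.* Along the flow of $\psi\in C^j$ we have

$$\dot\varphi\equiv D_\psi\varphi+\psi\equiv\beta(\operatorname{ad}a,\operatorname{ad}b)\psi \mod C^{j+1}.$$

For $j=1$, the time-one flow therefore multiplies $\beta$ by $e^{\lambda\mu\Psi}$. For $j\ge2$, it fixes $\beta$ and adds to $\varphi$ an element of $C^j$ with symbol $\beta(-z)\Psi$. In particular, $\varphi'\equiv\varphi \bmod C^k$ holds exactly when $\psi\in C^k$. ∎

## 3. Proof of Theorem 2

Let $\Phi$ be an associator. Let $A',B'$ be the upper left $2\times2$ blocks of the matrices (2), and put $\tilde F=\beta(x+y)F$. The last columns of $A$ and $B$ show that $\tilde F=\Phi_b(A',B')_{01}$. In commuting variables, $\Phi_b(\lambda,\mu)=\lambda f=(\beta-1)/\mu$. A star will denote the exchange $x\leftrightarrow y$.

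**Step 1: $F$ is symmetric in $u_1,u_2$ and in $v_1,v_2,v_3$.**

For a matrix series $U(t)=1+\sum U_nt^n$, let $Z(U)$ be the value of $\Phi_*$ at $Y_n=U_n$. All evaluations below converge as power series in $x,y$. By (F), $Z(rU)=Z(r)Z(U)$ when $r$ is a scalar series.

Take $U=1-t(1-tA')^{-1}B'$. Then $Z(U)=\gamma(-B')(1+\Phi_b(A',B')B')$. Since $B'$ is diagonal,

$$Z(U)_{01}/Z(U)_{00}=y_2F.$$

This ratio is unchanged if we replace $U$ by

$$(1+tz_1)(1-ty_1)\,U=\begin{pmatrix}(1-tz_3)(1-ty_1)&-y_2t^2\\0&(1+tz_1)(1+ty_3)\end{pmatrix}.$$

The entry $Z_{01}$ is linear in the upper right entry of this matrix. So $F$ is a series in the coefficients of the two diagonal entries. These entries are invariant under $u_1\leftrightarrow u_2$, which exchanges $z_1$ and $y_3$, and under $v_2\leftrightarrow v_3$, which exchanges $y_1$ and $z_3$.

Let $\flat$ denote reflection of a matrix in its antidiagonal. Since $\Phi$ is group-like,

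$$\Phi(A,B)=\Phi(B,A)^{-1}=\Phi(-B^\flat,-A^\flat)^\flat.$$

After adding scalar matrices and conjugating by $\operatorname{diag}(1,-1,1)$, the pair $(-B^\flat,-A^\flat)$ becomes (2) with $(x_1,x_2,y_1,y_2)$ replaced by $(y_2,y_1,x_2,x_1)$. As $\beta$ is symmetric, $F$ is invariant under this substitution, which is $u_1\leftrightarrow u_2$ together with $v_1\leftrightarrow v_2$. The three symmetries generate the required group.

**Step 2: a functional equation.** We claim that

$$x_1y_2\tilde F+x_2y_1\tilde F^*=\beta(x+y)-\beta(x)\beta(y).\tag{7}$$

Consider the $L$-module with basis $1,p$, where $a1=0$, $b1=p$, $ap=x_1p$, $bp=x_2p$. Tensor it with the analogous module with basis $1,q$ and parameters $y$. Since $\Phi$ is group-like, the coefficient of $pq$ in $\Phi\cdot1$ is $(\beta(x)-1)(\beta(y)-1)/x_2y_2$.

Now put $p'=p-pq/y_2$ and $q'=q-pq/x_2$. On the pair of vectors $(-x_1pq/x_2,\ q')$, the elements $a,b$ act by $A',B'$. On $(-y_1pq/y_2,\ p')$ they act by $A'^*,B'^*$. Also

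$$\Phi\cdot1=1+\Phi_b\big(p'+q'+(x_2^{-1}+y_2^{-1})pq\big).$$

So $x_2y_2$ times the same coefficient equals

$$-(\beta(x)-1)-x_2y_1\tilde F^*-(\beta(y)-1)-x_1y_2\tilde F+\beta(x+y)-1.$$

Comparing the two expressions gives (7).

**Step 3: solving the equation.** We have $x_2y_1z_3=\prod_j(u_3+v_j)=P-du_3$, and likewise $x_1y_2z_3=P+dv_3$. So (7) reads

$$(P+dv_3)F+(P-du_3)F^*=\rho.$$

The monomials $u_3^iv_3^j$ with $0\le i,j\le2$ are linearly independent over $\mathbb K[[\sigma,d,P,Q]]$. By Step 1, $F=F_0+F_1u_3+F_2u_3^2$ with coefficients in this ring. This gives the expansion of $\rho$ announced in §1.3, since every admissible $\beta$ comes from an associator. Comparing coefficients yields

$$\rho_{00}+\rho_{10}u_3+\rho_{20}u_3^2=PF+(P-du_3)F_0^*,\tag{8}$$

$$\rho_{00}=P(F_0+F_0^*),\qquad \rho_{10}+\rho_{01}=d(F_0-F_0^*)+P(F_1+F_1^*).$$

Write $(F_0-F_0^*)/2=\kappa+PH$ with $\kappa$ independent of $P$. Then $H^*=-H$, so $H\in\widehat N_2$. Moreover,

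$$\kappa=\frac{(\rho_{10}+\rho_{01})|_{P=0}}{2d},\qquad F_0^*=\frac{\rho_{00}}{2P}-\kappa-PH.$$

Substitution in (8) gives (3), and shows that $F^\beta$ is a power series. ∎

## 4. Proof of Theorem 1

### 4.1. The five-point Lie algebra

We recall some standard facts; see [Ih]. Let $\mathfrak p$ be $\mathfrak t_4$ modulo its centre, so that $C^k\mathfrak p=C^k\mathfrak t_4$. It is a semidirect product of free Lie algebras of ranks 3 and 2. Putting $t_{i0}=-\sum_jt_{ij}$ gives generators indexed by pairs in $\mathbb Z/5$, and $S_5$ acts by permuting the indices.

Put $e_i=t_{i,i+1}$ and $\omega_i=[e_i,e_{i+1}]$. Then $\mathfrak p$ is presented by the generators $e_i$ and the relations

$$[e_i,e_{i+2}]=0,\qquad \sum_i\omega_i=0.$$

For antisymmetric $\psi\in C^1$, the linearized pentagon is $\sum_i\psi(e_i,e_{i+1})=0$.

Forgetting the point $l+3$ gives a map $\pi_l:\mathfrak p\to L$, with $e_l\mapsto a$, $e_{l\pm1}\mapsto b$, $e_{l\pm2}\mapsto0$. Let $R=\operatorname{Sym}(\mathfrak p^{ab})=\mathbb K[s_0,\dots,s_4]$, where $s_i$ is the class of $e_i$. Let $M_l=\mathbb K[\lambda_l,\mu_l]m_l$ be $M$, regarded as an $R$-module through $\pi_l$.

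The $R$-module $\mathcal B=C^1\mathfrak p/C^2\mathfrak p$ is presented by the generators $\omega_i$ and the relations

$$\sum_i\omega_i=0,\qquad s_{i+3}\omega_i=0,\qquad s_{i+2}\omega_i+s_i\omega_{i+1}=0.\tag{9}$$

The last two families are the Jacobi identities.

The map $\mathcal B\to\bigoplus M_l$ sends $\omega_i$ to $m_i-m_{i+1}$, and it is injective. This is clear in degree 2. In degree $n\geq3$ it is onto, since $s_{l-1}\omega_l\mapsto\mu_lm_l$ and $s_l(\omega_l+\omega_{l+1})\mapsto\lambda_lm_l$. The target has dimension $5(n-1)$, and $\dim\mathcal B_n\le5(n-1)$ by [Ku, Lemma 5.5].

Let $\mathcal K$ be the kernel of the bracket $\wedge^2\mathcal B\to C^2\mathfrak p/C^3\mathfrak p$. Applying $\pi_l$ shows that elements of $\mathcal K$ have no component in $\wedge^2M_l$.

To index the other components we use the Petersen graph. Its vertices are the pairs $I\subset\mathbb Z/5$, and disjoint pairs are adjacent. The pairs $\{i,i+1\}$ form the *outer* pentagon, and the others form the *inner* pentagon. The class $s_I$ of $t_I$ is the sum of the classes at the three neighbours of $I$.

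For $l\neq l'$ we have $M_l\otimes M_{l'}=R/(s_I)$, where $I=\{l+3,l'+3\}$. An element of $\mathcal K$ is therefore a family of coefficients $f_I\in R/(s_I)$ of the generators $m_l\wedge m_{l'}$. The group $S_5$ permutes these generators up to sign.

### 4.2. A four-dimensional representation

Work on $s_0=s_3=0$, and put

$$(\lambda_l,\mu_l)_{l=0,1,2,3}=(-s_2,s_4),\ (s_1-s_4,s_2),\ (s_2-s_4,s_1),\ (-s_1,s_4).\tag{10}$$

Let $\chi_l$ be the character of $\mathfrak p$ obtained from $a\mapsto\lambda_l$, $b\mapsto\mu_l$ through $\pi_l$. Both $\chi_0+\chi_1$ and $\chi_2+\chi_3$ send $e_i$ to $s_i$. Define

$$e_i\mapsto\operatorname{diag}(\chi_0+\chi_1,\chi_1,\chi_3,0)(e_i)+n_i,\qquad(n_0,\dots,n_4)=(E_{01},E_{13},E_{02},-E_{23},0).\tag{11}$$

This is a representation of $\mathfrak p$. The relations hold in the entries $01,13,02,23$ because, up to scalar matrices, the corresponding $2\times2$ subquotients factor through $\pi_0,\dots,\pi_3$. In the entry $03$, only $\omega_0$ and $\omega_2$ contribute, with values $1$ and $-1$.

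The representation kills $C^3\mathfrak p$. By Lemma 4, the corner entry of an element of $\wedge^2\mathcal B$ is $\mu_0\mu_1f_{34}-\mu_2\mu_3f_{01}$, where $f_{34}$ and $f_{01}$ are the coefficients of $m_0\wedge m_1$ and $m_2\wedge m_3$. So elements of $\mathcal K$ satisfy

$$s_2f_{34}=s_1f_{01}\quad\text{on }s_0=s_3=0.\tag{12}$$

The group $S_5$ is transitive on edges. Hence, for every edge $IJ$,

$$s_{J'}f_I=\pm s_{I'}f_J\quad\text{on }s_I=s_J=0,\tag{13}$$

where $I'$ and $J'$ are other neighbours of $I$ and $J$ respectively. The forms $s_{I'},s_{J'}$ are independent on this subspace.

### 4.3. The pentagon on $C^2/C^3$

Let $\mathcal M$ be the module of elements

$$\sum_i(s_i+s_{i+1})H_i\cdot m_i\wedge m_{i+1},\qquad H_i\in R/(s_{i+3}),\qquad H_i\equiv H_{i+2} \bmod (s_i,s_{i+3}).$$

**Lemma 6.** An element of $\wedge^2\mathcal B$ supported on the outer vertices lies in $\mathcal K$ if and only if it lies in $\mathcal M$.

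*Proof.* Suppose it lies in $\mathcal K$. Condition (13) on the edges between the two pentagons gives divisibility by $s_i+s_{i+1}$. Condition (12) and its cyclic shifts then give the congruences. We prove the converse in four steps.

*Generators of $\mathcal M$.* Let $\mathbf 1$ be the element with all $H_i=1$. Let $g_i$ have $H_i=s_is_{i+1}$ and all other components zero. These elements generate $\mathcal M$.

Indeed, the congruences can be read monomial by monomial. For a given monomial, the indices $i$ such that $s_{i+3}$ does not divide it span a subgraph of the 5-cycle with edges $\{i,i+2\}$. The coefficient of the monomial must be constant on the components of this subgraph. If the subgraph is connected, we get a multiple of $\mathbf 1$. Otherwise it has two components, one of which is an isolated index $i$. Then $s_is_{i+1}$ divides the monomial, and $\mathbf 1$ and $g_i$ suffice.

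*The intersection with $\wedge^2\mathcal B$.* We have $s_{i+3}g_i=0$ and $s_{i+2}g_i+s_ig_{i+1}=s_is_{i+1}s_{i+2}\mathbf 1$. Put $g=\sum g_i$. By (9), $\omega_i\mapsto g_i$ defines a surjection

$$\mathcal B\to\mathcal M/(R\mathbf 1+Rg).$$

Let $\varepsilon:\bigoplus M_l\to\mathbb K$ be the sum of the constant terms. The $R$-linear map $\iota(m\wedge m')=\varepsilon(m')m-\varepsilon(m)m'$ vanishes on $\wedge^2\mathcal B$. It satisfies $\iota(\mathbf 1)=0$ and $\iota(g_i)=\theta(m_i-m_{i+1})$, where $\theta$ multiplies $M_l$ by $\lambda_l\mu_l(\lambda_l+\mu_l)$. The composite of our surjection with $\iota$ is thus the injective map $\theta|_{\mathcal B}$. It follows that

$$\mathcal M\cap\wedge^2\mathcal B\subset R\mathbf 1+Rg.\tag{14}$$

It remains to show that $\mathbf 1$ and $g$ lie in $\mathcal K$.

*The element $\mathbf 1$.* In degree 5, the space $\wedge^2\mathcal B$ has dimension $4\cdot10=40$, and $C^2\mathfrak p/C^3\mathfrak p$ has dimension $48+6-20=34$. So $\dim\mathcal K_5=6$.

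In this degree the $f_I$ are linear. By (13), for each edge $IJ$ there is a scalar $\kappa$ such that $f_I=\kappa s_{I'}$ and $f_J=\pm\kappa s_{J'}$ on $s_I=s_J=0$. Some nonzero element of $\mathcal K_5$ has $\kappa=0$ on all five inner edges. Each of its inner coefficients then vanishes on two distinct hyperplanes, hence is zero. By the first paragraph, this element lies in $\mathcal M$, so it is a nonzero multiple of $\mathbf 1$.

*The element $g$.* Apply the transposition $(0\,1)$ to $\mathbf 1$. The result is supported on the vertices $01,23,14,02,34$. Multiplying by $s_{14}s_{02}$ kills its two inner components. We obtain an element of $\mathcal K\cap\mathcal M$ whose $H$-components are $\pm s_{14}s_{02}$ at the vertex $01$, and zero at $04$ and $12$.

If it were a multiple of $\mathbf 1$, the quadratic multiplier would be proportional to $s_{04}s_{12}$. This is impossible, since $s_{01},s_{02},s_{04},s_{12},s_{14}$ are linearly independent. By (14), the element is a nonzero scalar multiple of $g$ modulo $R\mathbf 1$. Hence $g\in\mathcal K$. ∎

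**Proposition 7.** Let $\psi\in C^2/C^3$ be antisymmetric in $a,b$, with symbol $\Psi$. Then $\sum\psi(e_i,e_{i+1})\equiv0 \bmod C^3\mathfrak p$ if and only if $\Psi=z_3H$ with $H|_{z_1=0}$ invariant under $v_2\leftrightarrow v_3$.

*Proof.* The sum is represented by an element of $\wedge^2\mathcal B$. Its components in $\wedge^2M_l$ vanish by antisymmetry. Its only other components are the coefficients $-\Psi(\lambda_i,\mu_i;\mu_{i+1},\lambda_{i+1})$ of $m_i\wedge m_{i+1}$, and here $z_3=s_i+s_{i+1}$.

By Lemma 6, (10) and cyclic symmetry, the sum vanishes exactly when $\Psi=z_3H$ and

$$H(-s_2,s_4;s_2,s_1-s_4)=H(s_2-s_4,s_1;s_4,-s_1).$$

Now $H$ is odd both under $x\leftrightarrow y$ and under the exchange of the first two columns. So the right side equals $H(-s_1,s_4;s_1,s_2-s_4)$. The condition is therefore invariance under $s_1\leftrightarrow s_2$. On $z_1=0$ this exchanges $y_1$ and $z_3$ and fixes $x_2$, so it is $v_2\leftrightarrow v_3$. ∎

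### 4.4. Admissibility

**Proposition 8.** If $\varphi$ solves (1) modulo $C^3$, then $\beta$ is admissible.

*Proof.* The hexagon fixes the even part of $f(\lambda,0)$ [Ku, Lemma 4.2]. For admissible $\beta$ we have $f(\lambda,0)=-\Gamma'(\lambda)/\lambda\Gamma(\lambda)$, whose odd part is arbitrary. So there is an associator $e^{\varphi_0}$ with the same $f(\lambda,0)$.

Suppose that $\varphi-\varphi_0\notin C^2$, and let $\psi$ be its lowest homogeneous component not in $C^2$. The symbol $h$ of $\psi$ is nonzero and symmetric, and $h(\lambda,0)=0$. Modulo $C^3$, the nonlinear terms of the pentagon in this degree depend only on lower-degree terms modulo $C^2$. Hence $\sum\psi(e_i,e_{i+1})\in C^3\mathfrak p$.

Applying the permutation $i\mapsto2i$ gives

$$\sum_j\psi(\tilde e_j,\tilde e_{j+2})\in C^3\mathfrak p,\qquad \tilde e_j=t_{j+2,j+4}=e_j-e_{j+2}-e_{j+3}.$$

We compute the corner of this sum in the representation (11).

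First consider upper triangular $3\times3$ matrices $A,B$ with zero corners and diagonal differences $x,y$. Put $\xi=(A_{01},B_{01})$, $\eta=(A_{12},B_{12})$ and $x\wedge\xi=x_1\xi_2-x_2\xi_1$. Conjugating by $1+\kappa E_{01}$ or by $1+\kappa E_{12}$ removes one superdiagonal entry and gives

$$\psi(A,B)_{02}=\begin{cases}\kappa\,[h(x+y)\,(x+y)\wedge\eta-h(y)\,y\wedge\eta]&\text{if }\xi=\kappa x,\\ \kappa\,[h(x)\,x\wedge\xi-h(x+y)\,(x+y)\wedge\xi]&\text{if }\eta=\kappa y.\end{cases}$$

The corner in (11) is a sum over two paths, which correspond to $(\pi_l,\pi_{l+1})$ for $l=0$ and $l=2$. The map $\pi_l$ sends $\tilde e_l\mapsto a$, $\tilde e_{l\pm1}\mapsto0$, $\tilde e_{l\pm2}\mapsto c$.

For $j=l$ and $j=l-1$, one of the two projections kills both arguments of $\psi$, so the contribution is zero. For $j=l+3,\ l+2,\ l+1$, the two projections of the arguments are respectively

$$(c,a),(c,0);\qquad (c,0),(0,c);\qquad (0,c),(a,c).$$

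Put $\nu_l=-\lambda_l-\mu_l$ and $\tilde h=(\lambda+\mu)h$. The corner is then $\Sigma_0-\Sigma_2$, where

$$\Sigma_l=\frac{\tilde h(\nu_l+\nu_{l+1},\lambda_l)-\tilde h(\nu_l,\lambda_l)}{\nu_{l+1}}+h(\nu_l,\nu_{l+1})+\frac{\tilde h(\lambda_{l+1},\nu_l+\nu_{l+1})-\tilde h(\lambda_{l+1},\nu_{l+1})}{\nu_l}.$$

Use the coordinates $p=s_1-s_4$, $q=s_2-s_4$, $w=s_4-s_1-s_2$. By (10), the four pairs $(\lambda_l,\nu_l)$ are $(p+w,q)$, $(p,w)$, $(q,w)$, $(q+w,p)$. With $W=\lambda\mu h$, we get

$$0=\Sigma_0-\Sigma_2=\frac{p+q+w}{pqw}\big[W(p,q+w)+W(q,w)-W(q,p+w)-W(p,w)\big].$$

Differentiate the bracket in $p$ at $p=0$. Since $\lambda^2$ divides $W$, this gives $\partial_\mu W=0$. Hence $W=W(\lambda,0)=0$, a contradiction. ∎

### 4.5. The bijection

By Proposition 8 it suffices to consider $\varphi=\varphi_0+\psi$, where $e^{\varphi_0}$ is an associator and $\psi\in C^2$. Modulo $C^3$, the symmetry equation says that $\psi$ is antisymmetric, and the pentagon becomes the linearized pentagon.

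Let $\Psi_3,\Psi_1,\Psi_2$ be the symbols of $\psi(a,b),\psi(b,c),\psi(c,a)$. Exchanging $a,b$ in the hexagon, inverting, and using symmetry gives the hexagon with $e^{-a},e^{-b},e^{-c}$. The two hexagons read

$$\Psi_2+e^{\mp z_3}\Psi_1+e^{\pm z_1}\Psi_3=0.$$

Their difference gives $\Psi_1\sinh z_3=\Psi_3\sinh z_1$. Hence $\Psi_j=K\sinh z_j$ for a series $K$ invariant under cyclic permutations of the columns. Conversely, such symbols solve the hexagon, since

$$\sinh z_2+e^{-z_3}\sinh z_1+e^{z_1}\sinh z_3=0.$$

Antisymmetry of $\psi$ then says that $K$ is alternating in the columns.

Admissibility gives $\beta(-z)z_3=\sinh z_3\prod_j\Gamma(-z_j)$. So symmetry and hexagon together say that $\Psi_3=-\beta(-z)z_3H$, with $H$ alternating in the columns and antisymmetric in $x,y$. On $z_1=0$ we have $\beta(-z)=1$. By Proposition 7, the pentagon therefore holds exactly when $H\in\widehat T$.

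Adding $\psi$ changes $F$ by $x_2y_1z_3H$. Theorem 2 and the inclusion $N_2\subset T$ now give the bijection.

### 4.6. The Hilbert series

Let $\mathcal A$ be the space of polynomials alternating in the columns and antisymmetric in $x,y$. Molien's formula, in the coordinates $z$ and $x-y$, gives its Hilbert series:

$$\frac t3\Big(\frac1{(1-t)^2(1-t^2)^2}-\frac1{(1+t+t^2)(1+t^2+t^4)}\Big).$$

This equals the first term of (4).

On $z_1=0$ use the coordinates $p=y_1$, $q=z_3$, $r=x_2+y_3$. The exchange $v_2\leftrightarrow v_3$ is $p\leftrightarrow q$. Antisymmetry in $x,y$ and in the last two columns shows that restrictions of elements of $\mathcal A$ have the form

$$h=r\,h_1(p^2,q^2,r^2)+pq\,h_2(p^2,q^2,r^2).$$

Every such $h$ divisible by $q^2$ is a restriction. To see this, extend $h/q^2$ to a polynomial $H'$ with the same two antisymmetries, and sum $-z_2z_3H'$ over the cyclic permutations of the columns.

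Now let $h$ be antisymmetric in $p,q$. Subtracting $h_i(p^2,0,r^2)+h_i(q^2,0,r^2)$ from each $h_i$ makes $h$ divisible by $q^2$ and preserves its antisymmetric part. So restriction followed by antisymmetrization maps $\mathcal A$ onto the space of antisymmetric $h$, with kernel $T$. That space has Hilbert series $t^3/((1-t)(1-t^2)(1-t^4))$. This proves (4), and Theorem 1. ∎

## 5. Proof of Theorem 3

### 5.1. Necessary conditions

Let $\psi\in\mathfrak g\cap C^k$ have degree $n$, and define $\Psi_1,\Psi_2,\Psi_3$ as in §4.5. By (5), $z_1\Psi_2=z_2\Psi_1$ and $\sum\Psi_j=0$. So $\Psi_j=z_jH$ for a polynomial $H$ of degree $n-2k-1$. Let $G_k$ be the span of these polynomials $H$. By Lemma 5 it satisfies (a). We check that $G_k\subset N_k$.

For $k=2$, apply Theorem 2 to two associators whose difference has symbol $\beta(-z)z_3H$. This gives $H\in N_2$.

Let $k\ge3$. The equations $\Psi_j=z_jH$ show that $H$ is invariant under cyclic permutations of the columns. By antisymmetry of $\psi$, a transposition of columns multiplies $H$ by $(-1)^{k+1}$. The subspace $\operatorname{Lie}_k(M)$ is the image of an idempotent of $\mathbb K[S_k]$, and $z_3$ is $S_k$-invariant. So $H\in\operatorname{Lie}_k(M)$.

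For invariance under cyclic shifts of the rows we use the description of special derivations by cyclic words, due to Drinfeld and Kontsevich. By (5), the element $\Theta=\psi(c,a)a+\psi(c,b)b$ is invariant under rotation of words. The differential of $\operatorname{tr}\Theta$ in $b$ is therefore $(n+1)\operatorname{tr}(\psi(c,b)\,db)$.

Take $A$ diagonal, and take $B$ to be a diagonal matrix plus $\sum_{i\in\mathbb Z/(k+1)}\varepsilon_iE_{i-1,i}$. Differentiate in $\varepsilon_0$ at $\varepsilon_0=0$ and apply Lemma 4. The coefficient of $\varepsilon_0\cdots\varepsilon_k$ in $\operatorname{tr}\Theta(A,B)$ is

$$-(n+1)\,H\prod_{i=0}^kx^i_1.$$

This coefficient is invariant under cyclic shifts of the indices, hence so is $H$.

### 5.2. A ring of multipliers

Let $\psi\in\mathfrak g\cap C^k$ and let $n\geq3$ be odd. Formula (6) gives

$$W_{\{\psi_n,\psi\}}=\Big(\sum_{i=0}^k\sum_{j=1}^3(x^i_j)^n\Big)W_\psi .$$

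Since $W_\psi=z_1z_2z_3H$, the space $G_k$ is stable under multiplication by the odd power sums of the $m=3(k+1)$ matrix entries.

Let $\mathfrak G_k\subset S_m$ be the group of permutations of the entries that preserve $V_k$. A linear form vanishes on $V_k$ exactly when its coefficient matrix has the form $(\alpha_i+\alpha'_j)$. For $k\geq 2$ this has two consequences:

- distinct entries are non-proportional functions on $V_k$;
- the sum of a set of entries vanishes on $V_k$ only if the set is a union of rows or a union of columns.

Therefore $\mathfrak G_k=S_{k+1}\times S_3$ for $k\ge3$. The group $\mathfrak G_2$ also contains the matrix transposition and has order 72. It is generated by the permutations of $u$, the permutations of $v$, and $u\leftrightarrow v$.

No non-identity element of $\mathfrak G_k$ acts on $V_k$ as a scalar. By Molien's formula, the ring $\mathcal S_k=\mathbb K[V_k]^{\mathfrak G_k}$ therefore satisfies

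$$\dim(\mathcal S_k)_n=\frac{n^{2k-1}}{|\mathfrak G_k|\,(2k-1)!}+O(n^{2k-2}).\tag{15}$$

Let $\delta_k$ be the product of all those sums of sets of entries that do not vanish identically on $V_k$. It is a $\mathfrak G_k$-invariant polynomial in the entries $w_1,\dots,w_m$, and it is nonzero on $V_k$.

**Lemma 9.** $\delta_k^2\,\mathcal S_k\,G_k\subset G_k$.

*Proof.* Let $\tau\in S_m\setminus\mathfrak G_k$. The subspace $\tau^{-1}V_k$ is cut out by sums of sets of entries, and at least one of these sums is nonzero on $V_k$. So $\delta_k$ vanishes on $\tau^{-1}V_k$.

Extend $h\in\mathcal S_k$ to a $\mathfrak G_k$-invariant polynomial in $w_1,\dots,w_m$. The symmetric polynomial $\sum_{\tau\in S_m/\mathfrak G_k}\tau(\delta_kh)$ then restricts to $\delta_kh$ on $V_k$. By (P), its product with $\prod_{i<j}(w_i+w_j)$ is a polynomial in the odd power sums, and so preserves $G_k$. Finally, $\prod_{i<j}(w_i+w_j)$ divides $\delta_k$ with invariant quotient. ∎

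### 5.3. The layer $k=2$

By (6), $\{\psi_3,\psi_5\}\in C^2$. We repeat Ihara's computation of its part of degree 2 in $a$. The part of $\psi_n$ linear in $a$ is a nonzero multiple of $\operatorname{ad}_b^{n-1}a$. Encode $(\operatorname{ad}_b^ia)(\operatorname{ad}_b^ja)$ by $p^iq^j$. The part in question is then a nonzero multiple of

$$(p+q)^4(p^2-q^2)-(p+q)^2(p^4-q^4)-p^2q^4+p^4q^2=pq(p^2-q^2)(2p+q)(p+2q).$$

Elements of $C^3$ have degree at least 3 in $a$, so $\{\psi_3,\psi_5\}\notin C^3$. It therefore gives a nonzero element of $G_2$ of degree 3. Since $Q$ spans $N_2$ in degree 3, we get $Q\in G_2$.

Lemma 9 now gives

$$\delta_2^2\,Q\,\mathcal S_2\subset G_2.\tag{16}$$

As $QN_2\subset\mathcal S_2$, statement (b) holds with $\Delta_2=\delta_2^2Q^2$. The same two inclusions and (15) give (c), with constant $1/(72\cdot3!)=1/432$.

### 5.4. The layers $k\ge3$

Let $\operatorname{Lie}(k)$ be the multilinear part of the free Lie algebra on $\xi_1,\dots,\xi_k$. It has dimension $r=(k-1)!$. For $X\in V_k$ and $H\in\operatorname{Lie}_k(M)$, put

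$$\operatorname{ev}_XH=\sum_{\tau\in S_k}H(x^{\tau1},\dots,x^{\tau k})\,\xi_{\tau1}\cdots\xi_{\tau k}.$$

This lies in $\operatorname{Lie}(k)$. Indeed, it is the multilinear part of the image of $H$ under the Lie homomorphism that sends $h\in M$ to $\sum h(x^i)\xi_i$.

**Lemma 10.** For general $X\in V_k$, $\operatorname{ev}_X(G_k)=\operatorname{Lie}(k)$.

*Proof.* For a proper nonempty subset $I\subset\{0,\dots,k\}$, put $x^I=\sum_{i\in I}x^i$. A partition $\pi$ of $\{0,\dots,k\}$ into three nonempty blocks gives a matrix $X_\pi\in V_2$ with rows $x^I$, defined up to the order of its rows.

For general $X$, the numbers $x^I_j$ are nonzero and pairwise distinct, and $\delta_2Q$ is nonzero at every $X_\pi$. In particular, the $X_\pi$ lie in distinct $\mathfrak G_2$-orbits. Invariants take arbitrary values on finitely many distinct orbits. So by (16), for each $\pi$ there is $\theta_\pi\in\mathfrak g\cap C^2$ such that $W_{\theta_\pi}$ is nonzero at $X_\pi$ and zero at every other $X_{\pi'}$.

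For $2\le j\le k$, let $\theta_j$ be the element attached to the blocks $\{1,\dots,j-1\}$, $\{j\}$, $\{0,j+1,\dots,k\}$. Put

$$\theta=\{\cdots\{\{\theta_2,\theta_3\},\theta_4\},\dots,\theta_k\}\in\mathfrak g\cap C^k.$$

The derivation $D_\theta$ is a signed sum of products of the $D_{\theta_j}$ in various orders. The product $D_{\theta_2}\cdots D_{\theta_k}$ occurs with coefficient 1.

By (6), applying one of these products to $\omega$ gives a sum over planar binary trees with internal vertices labelled $2,\dots,k$. In each tree, the operator of a parent acts before those of its children. In $\operatorname{ev}_X$, the vertex $j$ contributes the factor $W_{\theta_j}(x^I,x^J)$, where $I$ and $J$ are the sets of leaf labels on its two branches.

This factor vanishes unless $\{I,J\}=\{\{1,\dots,j-1\},\{j\}\}$. In a nonzero term, each vertex $j\ge3$ is therefore the parent of $j-1$, and the product is $D_{\theta_2}\cdots D_{\theta_k}$. Since each $W_{\theta_j}$ is antisymmetric, summing over the planar structures gives

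$$\operatorname{ev}_XW_\theta=\prod_{j=2}^kW_{\theta_j}(x^1+\dots+x^{j-1},x^j)\cdot[\cdots[[\xi_1,\xi_2],\xi_3],\dots,\xi_k].$$

The scalar is nonzero, and $W_\theta=z_1z_2z_3H$ with $H\in G_k$. So this bracket lies in $\operatorname{ev}_X(G_k)$. Renumbering $1,\dots,k$ gives all left-normed brackets, and these span $\operatorname{Lie}(k)$. ∎

Choose homogeneous $H_1,\dots,H_r\in G_k$ whose evaluations at some $X$ form a basis of $\operatorname{Lie}(k)$. For any $H\in N_k$ there are then unique rational functions $c_i$ on $V_k$ such that

$$H(\tau X)=\sum_ic_i(X)H_i(\tau X)\qquad\text{for all }\tau\in S_k.$$

Cyclic shifts of the rows and permutations of the columns act on all of $N_k$ by the same signs. So this identity holds for all $\tau\in\mathfrak G_k$. By uniqueness, the $c_i$ are $\mathfrak G_k$-invariant, and hence lie in the fraction field of $\mathcal S_k$.

Thus the $H_i$ are independent over $\mathcal S_k$, and the finitely generated graded $\mathcal S_k$-module $N_k$ has rank $r$. Choose a nonzero homogeneous $\Delta'\in\mathcal S_k$ with $\Delta'N_k\subset\bigoplus\mathcal S_kH_i$. Lemma 9 gives

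$$\delta_k^2\Delta'N_k\subset\delta_k^2\bigoplus_{i=1}^r\mathcal S_kH_i\subset G_k\subset N_k.$$

This proves (b). Together with (15), it gives

$$\dim(G_k)_n=\frac{(k-1)!}{6\,(k+1)!\,(2k-1)!}\,n^{2k-1}+O(n^{2k-2}).$$

Shifting $n$ by $2k+1$ does not change the leading term, so (c) follows. ∎
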